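\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newenvironment{claimproof}{\noindent\textit{Proof of the claim.}}{\hfill$\diamondsuit$\medskip}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Optimal Flexibility in Graphs of Large Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected graph of maximum degree $\Delta\ge3$ other than $K_{\Delta+1}$. Bradshaw, Masa\v r\'ik, and Stacho proved that $G$ is $\frac1{6\Delta}$-flexibly $\Delta$-choosable and weighted $\frac1{2\Delta^4}$-flexibly $\Delta$-choosable. We show that for all sufficiently large $\Delta$, both proportions can be replaced by $\frac1\Delta$, which is best possible. Equivalently, for any lists of size $\Delta$, there is a random list coloring of $G$ that gives each vertex each color of its list with probability exactly $\frac1\Delta$. Thus Brooks' theorem holds for the fractional list packing number when $\Delta$ is large, although it is known to fail when $\Delta=3$. We also show that for every $\Delta\ge3$, both proportions can be replaced by $\frac1{5\Delta}$.
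\end{abstract}

\maketitle

\section{Introduction}

Suppose that each vertex $v$ of a graph $G$ has a list $L(v)$ of colors. An \emph{$L$-coloring} gives each vertex a color from its list so that adjacent vertices get different colors. By the list version of Brooks' theorem~\cite{ERT}, a connected graph of maximum degree $\Delta\ge3$ other than $K_{\Delta+1}$ has an $L$-coloring whenever all lists have size $\Delta$. We ask how well such a coloring can follow preferences expressed by the vertices.

The framework for this question is due to Dvo\v r\'ak, Norin, and Postle~\cite{DNP}. A \emph{weighted request} assigns a number $w(v,c)\ge0$ to each pair $(v,c)$ with $c\in L(v)$. The graph $G$ is \emph{weighted $\epsilon$-flexibly $k$-choosable} if, for all lists of size $k$ and every weighted request, some $L$-coloring $\phi$ satisfies
\[\sum_v w(v,\phi(v))\ge\epsilon\sum_v\sum_{c\in L(v)}w(v,c).\]
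It is \emph{$\epsilon$-flexibly $k$-choosable} if this holds whenever all weights are $0$ or $1$ and each vertex has at most one color of weight $1$.

For lists of size $k$, we call a random $L$-coloring $\phi$ \emph{balanced} if $\Pr[\phi(v)=c]=\frac1k$ for all $v$ and all $c\in L(v)$. By linearity of expectation in one direction and hyperplane separation in the other, $G$ is weighted $\frac1k$-flexibly $k$-choosable exactly when all assignments of lists of size $k$ admit a balanced coloring. The least such $k$ is the \emph{fractional list packing number} $\chi^\bullet_\ell(G)$ of Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCDK}. Sharp bounds on it are known in terms of pathwidth~\cite{CC} and for graphs of arboricity two~\cite{CCZ}. The problem of maximizing $\epsilon$ in the unweighted setting is studied in~\cite{KMMP}.

\subsection{Our Results}

Let $G\not\cong K_{\Delta+1}$ be a connected graph of maximum degree $\Delta\ge3$. Answering a question from~\cite{DNP}, Bradshaw, Masa\v r\'ik, and Stacho~\cite{BMS} proved that $G$ is $\frac1{6\Delta}$-flexibly $\Delta$-choosable and weighted $\frac1{2\Delta^4}$-flexibly $\Delta$-choosable. To our knowledge, these are the best proportions proved so far. They also observed that one cannot exceed $\frac1\Delta$, since all vertices of a $K_\Delta$ may request the same color. This leaves the following question.

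\begin{question}\label{q}
For which $\Delta$ is every such graph weighted $\frac1\Delta$-flexibly $\Delta$-choosable?
\end{question}

One extra color always suffices for a balanced coloring: it is shown in~\cite{CCDK} that $\chi_\ell^\bullet(G)\le\Delta+1$. The same paper gives a connected cubic graph other than $K_4$ with $\chi_\ell^\bullet=4$, so the property in Question~\ref{q} fails for $\Delta=3$.

Our main result (Theorem~\ref{thm:large}) is that the property holds for all sufficiently large $\Delta$. For these $\Delta$, the optimal proportion is therefore exactly $\frac1\Delta$, with or without weights. We prove this in Section~\ref{s:large}, using an extension lemma for cliques from Section~\ref{s:clique}.

We do not settle Question~\ref{q} for the remaining $\Delta\ge4$. However, in Section~\ref{s:all} we give an independent argument showing that $G$ is weighted $\frac1{5\Delta}$-flexibly $\Delta$-choosable for every $\Delta\ge3$ (Theorem~\ref{thm:all}). This improves both bounds of~\cite{BMS} throughout their range.

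The proof of the main result uses several known ideas. The dense decomposition, the use of repeated colors in a neighborhood, and the addition of constraints among the outside neighbors of a clique come from work of Molloy and Reed~\cite{MRbook,MR}. We also color greedily in a random order. Lin and Yang~\cite{LY} use this procedure with weighted colors to equalize the sizes of color classes, whereas we must equalize the probabilities at every vertex.

\subsection{Preliminaries}

From now on we write $k$ for $\Delta$. Let $\mathcal G_k$ be the class of graphs, not necessarily connected, that have maximum degree at most $k$ and contain no $K_{k+1}$. A bijection between two lists is \emph{natural} if it fixes every color that they share. If $L(v)$ is linearly ordered, then $L_j(v)$ denotes the set of its first $j$ colors.

\begin{lemma}\label{lem:rank}
Let all lists have size $k$, and let $\mathcal F$ be a family of $L$-colorings. Suppose that for every choice of linear orders on the lists, there is a random $\phi\in\mathcal F$ with $\Pr[\phi(v)\in L_j(v)]\ge j/k$ for all $v$ and $j$. Then there is a balanced random coloring with values in $\mathcal F$.
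\end{lemma}

\begin{proof}
Otherwise, hyperplane separation gives real weights $w$ such that $\sum_vw(v,\phi(v))<\frac1k\sum_{v,c}w(v,c)$ for all $\phi\in\mathcal F$. Order each list by nonincreasing weight. By partial summation, the random coloring in the hypothesis satisfies $\E\,w(v,\phi(v))\ge\frac1k\sum_cw(v,c)$ for each $v$, a contradiction.
\end{proof}

\section{Graphs of Bounded Degree}\label{s:all}

In this section we prove a bound that is valid for every $k\ge3$.

\begin{theorem}\label{thm:all}
For $k\ge3$, every graph in $\mathcal G_k$ is weighted $\frac1{5k}$-flexibly $k$-choosable.
\end{theorem}

As in~\cite{BMS}, we rely on the characterization of degree choosability. A \emph{Gallai tree} is a connected graph whose blocks are cliques and odd cycles.

\begin{theorem}[\cite{ERT}; see also~\cite{KSW}]\label{thm:ERT}
Let $A$ be a connected graph with $|L(a)|\ge\deg(a)$ for all $a$. If $A$ has no $L$-coloring, then equality holds for all $a$, the graph $A$ is a Gallai tree, and any two non-cut vertices in the same block have the same list.
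\end{theorem}

We call a pair $(v,c)$ with $c\in L(v)$ \emph{dead} if no $L$-coloring gives $v$ the color $c$. For a vertex set $X$, let $\Phi(X)=\sum_{v\in X}(k-|L(v)|)$, and let $\Phi=\Phi(V(G))$.

\begin{lemma}\label{lem:dead}
Let $k\ge3$ and $G\in\mathcal G_k$, and let $\deg(v)\le|L(v)|\le k$ for all $v$. If $G$ has an $L$-coloring, then there are at most $3\Phi$ dead pairs.
\end{lemma}

\begin{proof}
We induct on $|V(G)|$, and we may assume that $G$ is connected. A \emph{long cycle} means an odd cycle of length at least $5$.

Let $K$ be a block that is a clique or odd cycle, regular of degree $d\ge1$. Call $K$ \emph{pendant} if, for some $z\in K$, the vertices of $K-z$ have no neighbors outside $K$ and share one list $C$ of size $d$. In that case $z$ never receives a color of $C$, and no pair on $K-z$ is dead.

Suppose that $K$ is pendant. If $K\not\cong K_k$, delete $K-z$ and remove $C$ from $L(z)$. At most $d$ dead pairs disappear, while $\Phi$ drops by at least $(|K|-1)(k-d)-d\ge d$. If $K\cong K_k$, delete all of $K$; if $L(z)\setminus C$ is a single color, also remove it from the list of the remaining neighbor of $z$, if there is one. At most $k$ dead pairs disappear, while $\Phi$ drops by at least $k-2\ge k/3$. In both cases we are done by induction, so we assume that no block is pendant.

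For a vertex $u$ and a component $A$ of $G-u$, let $D$ be the set of colors of $u$ that do not extend to $A$. Every dead pair arises in this way. Suppose that $D\neq\emptyset$. By Theorem~\ref{thm:ERT}, $A$ is a Gallai tree, $|L(a)|=\deg_G(a)$ on $A$, and $D\subseteq L(b)$ for every neighbor $b\in A$ of $u$.

For a terminal block $K$ of $A$, possibly $A$ itself, split the vertices of $K$ that are not cut vertices of $A$ into the set $K^+$ of neighbors of $u$ and the set $K^-$ of non-neighbors. As $G$ has no pendant block, $K^+$ is nonempty, and $A+u$ is $2$-connected and not complete. Theorem~\ref{thm:ERT} also gives the following:
\begin{equation}\label{eq:one}
\text{if $a\in K^-$ and $b\in K^+$, then $D=L(b)\setminus L(a)$ is a single color.}
\end{equation}

We claim that $|D|\le2\Phi(A)$. If $A\cong K_k$, then $|D|=1\le\Phi(A)$ by~\eqref{eq:one}. Otherwise $\sum_{a\in A}(k-\deg_A(a))\ge2k-2$, as was noted in~\cite{BMS}: this is immediate if $A$ is one block, and if not, then each terminal block contributes at least $k-1$. Hence $\Phi(A)\ge k-2$, while $|D|\le k-1$.

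If $G$ has a cut vertex, then the sets $A$ with $D\ne\emptyset$ are disjoint, and we are done. We are also done if at most one vertex has a dead color. Thus we may assume that $G$ is $2$-connected and not complete, that $|L(v)|=\deg(v)$ for all $v$, and that $\Phi\ge1$. Write $D(u)$ for the set of dead colors at $u$. We use the first of the following cases that applies.

\smallskip
\emph{Case 1: $G-u$ is a clique for some $u$.} Here $\Phi\ge2$ and $|D(u)|\le1$. For $u'\ne u$, the graph $G-u'$ is a Gallai tree in only two situations. Either $u'$ is the unique non-neighbor of $u$, and then $|D(u')|\le1$; or $\deg(u)=2$ and $u'\in N(u)$, and then $|D(u')|\le2$. So there are at most $6$ dead pairs.

\smallskip
\emph{Case 2: $G-u$ is a long cycle, of length $n$, for some $u$.} Each vertex $a$ has at most $\deg(a)-1$ dead colors. If $k\ge4$, there are at most $2n+3\le3n\le3\Phi$ dead pairs. If $k=3$, then $|D(u)|\le1$, so there are at most $n+4$ dead pairs, while $\Phi=n+3-2\deg(u)$. This suffices unless $n=5$ and $\deg(u)=3$. In each of the two such graphs, deleting a vertex of degree $2$ leaves a $4$-cycle, so these vertices have no dead colors. Moreover, $u$ has a neighbor $b$ such that $G-b$ is a $5$-cycle or contains a $4$-cycle, so $|D(b)|\le1$. This leaves at most $6=3\Phi$ dead pairs.

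\smallskip
\emph{Case 3: $G$ contains $K_{k+1}$ minus an edge $xy$.} Deleting a vertex outside this subgraph does not give a Gallai tree. Deleting one of its vertices other than $x,y$ leaves a $2$-connected graph, which is not a Gallai tree by Cases 1 and 2. So only $x$ and $y$ can have dead colors.

If $|D(x)|\ge2$, apply~\eqref{eq:one} to a terminal block of $G-x$ other than the given $K_k$. We find that the outside neighbor $b$ of $x$ has degree $2$ and $D(x)=L(b)$. The same holds for $y$. Thus we are done unless $\Phi=1$ and $D(x)=D(y)=L(b)$ for a common neighbor $b$ of degree $2$. But then giving $x$ and $y$ the same color of $L(b)$ extends to $G$, a contradiction.

\smallskip
\emph{Case 4: none of the above.} Each $u$ with $D(u)\ne\emptyset$ chooses two terminal blocks of $G-u$ and sends charge $|D(u)|/2$ into each chosen block $K$, as follows.
\begin{enumerate}
\item[(a)] If $K$ is a clique and $K^-\ne\emptyset$, the charge $\frac12$ goes to one vertex of $K^-$.
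\item[(b)] If $K$ is a clique and $K^-=\emptyset$, the charge is shared equally by $K^+$. Here $|D(u)|\le|K|\le k-1$, so each share is at most $1$.
\item[(c)] If $K$ is a long cycle and $k\ge4$, the charge is shared equally by $K^+$. By~\eqref{eq:one}, each share is at most $\frac12$.
\item[(d)] If $K$ is a long cycle and $k=3$, choose adjacent vertices $a\in K^-$ and $b\in K^+$. The charge $\frac12$ goes to $a$ \emph{through} $b$.
\end{enumerate}
Only vertices of degree less than $k$ receive charge, so it suffices to show that each vertex $a$ receives at most $3$.

In (a) we have $K=N[a]$, and $u$ is the only outside neighbor of $K-z$ for some $z\in K$. At most two vertices $u$ have this property. In (b), $u$ is one of at most two vertices of $N[a]$ with a neighbor outside $N[a]$. So (a) and (b) together give $a$ at most $3$.

A vertex that receives charge by (c) or (d) has two nonadjacent neighbors, so it gets nothing by (a). In (c), it gets at most $1$ from each of its three neighbors. In (d), $a$ has degree $2$, and we show that it gets at most $\frac32$ from or through each neighbor $b$. Otherwise, $|D(b)|=2$ and both other neighbors of $b$ send charge to $a$ through $b$. By~\eqref{eq:one} and Case 3, all terminal blocks of $G-b$ are edges. Hence $b$ has a neighbor $u\ne a$ of degree $2$, and $L(u)=D(b)=L(a)$. But $D(u)=L(b)\setminus L(a)$ by~\eqref{eq:one}, which contradicts $\emptyset\ne D(u)\subseteq L(u)$.
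\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Examine the pairs $(v,c)$ in order of nonincreasing weight. Accept a pair if some $L$-coloring uses it together with all previously accepted pairs. In the end, the accepted pairs form an $L$-coloring.

Suppose that $i$ pairs have been accepted so far. Delete their vertices, and remove their colors from the lists of their neighbors. The remaining instance satisfies the hypotheses of Lemma~\ref{lem:dead}, with $\Phi\le ki$. Each pair examined so far lies at a deleted vertex, or is one of the $\Phi$ removed pairs, or is dead in the remaining instance. Hence at most $ki+4\Phi\le5ki$ pairs have been examined. The next accepted pair therefore has position at most $5ki+1$, so it is at least as heavy as the pairs in positions $5ki+1,\dots,5k(i+1)$. Summing over $i$ proves the theorem.
\end{proof}

\section{Balanced Colorings of Cliques}\label{s:clique}

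In this section and the next, $k$ is sufficiently large, and
\[T=\lceil\log^2k\rceil,\qquad s=T^3,\qquad\gamma=s^{-4}.\]
Every fixed power of $s$ is $k^{o(1)}$, and all implicit constants are absolute.

Let $Q$ be a set of $k$ vertices with lists of size $k$. A \emph{cell} in \emph{row} $u\in Q$ is a pair $(u,c)$ with $c\in L(u)$. A color is \emph{popular} if it is missing from at most $\gamma k$ of the lists. We will color $Q$ while avoiding a random set $F$ of cells, which represents the colors blocked by previously colored vertices. We assume no independence within $F$.

\begin{lemma}\label{lem:clique}
For every $A\subseteq Q$ with $|A|\le s^{17}$, there is a set $W$ of at most $s^{25}$ colors with the following property. Let $\Gamma$ be a set of at most $s^{70}$ cells, none in a row of $A$. Let $b_u\le k/s$ be numbers with $\sum_{u\in Q}b_u\le s^3k$. Let $F$ be a random set of cells such that:
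\begin{enumerate}
\item[(a)] row $u$ always has at most $b_u$ cells in $F$, and each of its cells is in $F$ with probability at most $b_u/k$;
\item[(b)] for each popular color $c$, there are always at least $s^{12}$ cells $(u,c)\notin F$ with $u\in A$;
\item[(c)] there are always at least $s^{12}$ rows of $A$ in which no cell of $F$ has its color in $W$.
\end{enumerate}
Then there is a balanced random injective coloring of $Q$, jointly distributed with $F$, that uses no cell of $F$ and at most one cell of $\Gamma$.
\end{lemma}

\begin{proof}
We construct random nonnegative weights $x$ on the cells, with $\E x(e)=1/k$ for every cell $e$. The weights will vanish on $F$ and on all but at most one cell of $\Gamma$. Each row will have total weight $1$, and each color will have total weight, or \emph{load}, at most $1$. By the integrality of the bipartite matching polytope, $x$ is then a convex combination of injective colorings inside its support, and the lemma follows.

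Let $z\le k/(1-\gamma)$ be the number of popular colors, let $t=\max(k-z,0)$, and let $n=z+t$. We arrange the cells in a $k\times n$ array. Each popular color $c$ has a \emph{strong} column containing the cells $(u,c)$, which we call \emph{principal}. The other $t$ columns, and their cells, are \emph{weak}. In each row, we put $t$ non-principal cells in the weak columns and the remaining ones in vacant positions of strong columns. At most $2\gamma k$ positions in each row, and at most $\gamma k$ in each column, stay empty.

An \emph{emergency} is the event that $F$ contains more than $\gamma tk/4$ weak cells. By (a), it is possible only if $t\le4s^7$, and its probability is at most $4s^7/k$. If $t\le4s^7$, let $W$ be the set of colors of the weak cells in the rows of $A$. Otherwise, let $W=\emptyset$. Then $|W|\le4s^{24}$.

In an emergency, let $F'$ consist of $F$, all weak cells, and all cells with color in $W$. Otherwise, let $F'=F$. The cells of $F'\cup\Gamma$ are \emph{frozen}. There are at most $2k/s$ frozen cells in each row and at most $s^{25}k$ in total. A cell in row $u$ lies in $F'$ with probability at most $(b_u+4s^7)/k$. Put $\epsilon_u=b_u/k+s^{-5}$, and note that
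\begin{equation}\label{eq:eps}
s^{-5}\le\epsilon_u\le2/s,\qquad\sum_{u\in X}\epsilon_u\le s^3+|X|s^{-5}\quad\text{for all }X\subseteq Q.
\end{equation}

\smallskip
\emph{Step 1: setting the column sums.} If $\Gamma\neq\emptyset$, choose $g\in\Gamma$ uniformly and independently of $F$. If $g\notin F'$, give it weight $|\Gamma|/(kp_g)\le2s^{70}/k$, where $p_e=\Pr[e\notin F']$. In an emergency, choose $s^{12}$ rows as in (c), and give each of their weak cells weight $s^{-12}$; these cells lie outside $F\cup\Gamma$. All other frozen cells get weight $0$. Each cell of $\Gamma$ now has expected weight $1/k$. The weights of frozen cells will not change again.

Unfrozen non-principal cells in strong columns get weight $1/k$. In each strong column, the unfrozen principal cells get a common weight, chosen so that the column sum is $1/k$ times the number of cells in the column. Outside an emergency, the unfrozen weak cells get a common weight, chosen so that the weak cells have total weight $t$.

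Call a strong column \emph{crowded} if more than $k/3$ of its principal cells are in $F$. At most $3s^3$ columns are crowded, and each column is crowded with probability at most $3s^3/k$. The common weights satisfy the following bounds.
\begin{itemize}
\item In a crowded column, the common weight lies between $1/k$ and $s^{-12}$, by (b).
\item Any other strong column has at least $k/2$ unfrozen principal cells. If it has $f$ frozen cells, the common weight is within $2(f+2s^{70})/k^2$ of $1/k$.
\item Outside an emergency, if $t\ge1$, the number $f$ of frozen weak cells is at most $\gamma tk/3$. The common weak weight is at most $1/((1-\gamma/3)k)$, and it is within $2(f+2s^{70})/(tk^2)$ of $1/k$.
\end{itemize}
A common weight can fall below $1/k$ only to compensate for $g$, so all unfrozen cells have weight at least $0.9/k$. Taking expectations in these bounds gives
\begin{equation}\label{eq:close}
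\E|x(e)-1/k|=O(\epsilon_u/k)\qquad\text{for each cell $e\notin\Gamma$ in row $u$.}
\end{equation}

Let row $u$ have sum $1+\delta_u$. Then $\sum_u\delta_u=0$ and $\E|\delta_u|=O(\epsilon_u)$. The total shortfall of the weights below $1/k$ is at most $s^{25}+2s^{70}/k$, so $\sum_u|\delta_u|\le3s^{25}$. Summing the bounds above along a row gives
\[|\delta_u|\le 2/s+(3s^3+4s^7)s^{-12}+\gamma+O(s^{70}/k)=O(1/s).\]

\smallskip
\emph{Step 2: correcting the row sums.} Any two rows $u,u'$ both have unfrozen cells in at least $k/2$ common columns. If $\delta_u>\delta_{u'}$, move weight $(\delta_u-\delta_{u'})/k$ from row $u$ to row $u'$, divided equally among these columns. Doing this for all pairs makes every row sum $1$ and preserves the column sums. A cell in row $u$ changes by at most $\frac2k(|\delta_u|+3s^{25}/k)$, so~\eqref{eq:close} still holds.

\smallskip
\emph{Step 3: correcting the expectations.} Let $\mathcal K$ be the space of real $k\times n$ arrays that vanish on $\Gamma$ and on the empty positions, and whose rows and strong columns all sum to zero. Give it the norm $\|Y\|=\max_{u,j}k|Y_{uj}|/\epsilon_u$. The current errors $\E x(e)-1/k$ form an array $Z\in\mathcal K$ with $\|Z\|=O(1)$.

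For $Y\in\mathcal K$, let $Y''$ be the array that vanishes on strong columns and spreads each weak column sum of $Y$ equally over the rows that do not meet $\Gamma$. Put $Y'=Y-Y''$. Both arrays have zero row sums and, by~\eqref{eq:eps}, norm $O(\|Y\|)$. Also, all column sums of $Y'$ vanish. Writing $e_{uj}$ for the unit arrays, we obtain
\[Y=\frac1{kn}\sum_{u,j,u',j'}Y'_{uj}\,(e_{uj}-e_{uj'}-e_{u'j}+e_{u'j'})+\frac1t\sum_u\sum_{j,j'\text{ weak}}Y''_{uj}\,(e_{uj}-e_{uj'}),\]
where the last sum is absent if $t=0$. Let $RY$ be the sum of those terms all of whose positions hold unfrozen cells. Then $R$ is a random linear map from $\mathcal K$ to $\mathcal K$.

Fix a cell outside $\Gamma$, in position $(u,j)$. The four-position terms with opposite corner $(u',j')$ contribute $O(\|Y\|(\epsilon_u+\epsilon_{u'})/(k^2n))$ to it in absolute value. By~\eqref{eq:eps}, the absolute contributions of all terms add up to $O(\|Y\|\epsilon_u/k)$. Hence $\|RY\|=O(\|Y\|)$ always.

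A term that avoids $\Gamma$ and the empty positions is omitted from $RY$ with probability $O(1/s)$. In every other nonzero term through $(u,j)$, either $u'$ lies in a fixed set of at most $2\gamma k$ rows, or $j'$ lies in a set of at most $5\gamma k$ columns determined by $u'$. By~\eqref{eq:eps}, these terms contribute $O(\gamma\|Y\|\epsilon_u/k)$. Therefore $\|\E RY-Y\|\le\frac12\|Y\|$ for all $Y\in\mathcal K$. It follows that $\E R$ is invertible, and that some $Y$ with $\|Y\|=O(1)$ satisfies $\E RY=Z$. We replace $x$ by $x-RY$. All expectations are now exactly $1/k$, and the sums of rows and strong columns are unchanged.

\smallskip
Steps 2 and 3 change each unfrozen weight by $O(1/(sk))$, so all weights are nonnegative. It remains to check the loads. A popular color has load at most the sum of its column, which is at most $1$. In an emergency, a color of $W$ has positive weight only in the $s^{12}$ chosen rows, so its load is at most $1$. Every other color has load at most
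\[\frac{1-\gamma}{1-\gamma/3}+\frac{2s^{70}}k\le1-\frac\gamma2\]
after Step 1. By~\eqref{eq:eps}, Steps 2 and 3 change this load by $O(s^{25}/k+s^{-5})$, which is less than $\gamma/2$.
\end{proof}

\section{Graphs of Large Maximum Degree}\label{s:large}

We now turn to our main result.

\begin{theorem}\label{thm:large}
There is an integer $k_0$ such that for $k\ge k_0$, every $G\in\mathcal G_k$ has a balanced random $L$-coloring for every assignment $L$ of lists of size $k$. In particular, $G$ is weighted $\frac1k$-flexibly $k$-choosable.
\end{theorem}

We need two standard tools. We call a probability \emph{negligible} if it is at most $k^{-100}$; in particular, $e^{-\Omega(T)}$ is negligible.

\begin{lemma}[{\cite[Lemma 15.2]{MRbook}}; see also~\cite{BE}]\label{lem:dec}
If $s\le k/100$, then a graph of maximum degree at most $k$ has a family of disjoint vertex sets, called \emph{dense}, with the following properties. Each dense set $D$ satisfies $k-8s\le|D|\le k+4s$, and at most $8sk$ edges leave $D$. A vertex lies in $D$ if and only if it has at least $3k/4$ neighbors in $D$. The neighborhood of a vertex in no dense set spans at most $\binom k2-sk$ edges.
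\end{lemma}

\begin{lemma}[Local Lemma; see {\cite[Theorem 2.1]{HSS}}]\label{lem:LLL}
Consider finitely many bad events of negligible probability, determined by independent random variables. Suppose that each event depends on at most $k^{10}$ variables, and that each variable affects at most $k^{10}$ events. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of any event that depends on at most $k^{10}$ variables by at most $1+k^{-10}$.
\end{lemma}

We also need a one-vertex analogue of Lemma~\ref{lem:clique}.

\begin{lemma}\label{lem:vertex}
Let $q$ be a distribution on $k$ colors with $q(c)\le2/k$ for all $c$. Let $B$ be a random set of at most $k/10$ colors, containing each color with probability at most $1/10$. Then there are distributions $q_B$, vanishing on $B$, with $\E q_B=q$ and $q_B(c)\le4/k$ for all $c$.
\end{lemma}

\begin{proof}
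For $c\ne c'$, let $f(c,c')=q(c)q(c')/(1-q(B))$ if $c\in B$ and $c'\notin B$, and let $f(c,c')=0$ otherwise. Let $g(c,c')=\E f(c,c')/\Pr[c,c'\notin B]$ if $c,c'\notin B$, and let $g(c,c')=0$ otherwise. Starting from $q$, move mass $f(c,c')-g(c,c')$ from $c$ to $c'$, for every ordered pair. Each move has mean zero, and the result $q_B$ vanishes on $B$. Since $q(B)\le\frac15$ and $g(c,c')\le\frac16q(c)q(c')$, we have $0\le q_B\le2q$.
\end{proof}

The proof of Theorem~\ref{thm:large} proceeds as follows. We set aside the near-cliques of $G$ and impose a few extra constraints on their neighbors, so that conditions (b) and (c) of Lemma~\ref{lem:clique} always hold. We then color the rest of $G$ using Lemma~\ref{lem:rank}, and finally we extend the coloring to the near-cliques one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $(G,L)$ be a counterexample with as few vertices as possible.

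\begin{claim}\label{cl:cut}
Every set $X$ of $k+1$ vertices spans more than $k/4$ non-edges.
\end{claim}

\begin{claimproof}
Otherwise, at most $k/2$ edges leave $X$. Suppose first that $X\ne V(G)$, and take balanced colorings of $G[X]$ and $G-X$. Any fixed coloring of one side is compatible with the random coloring of the other side with probability at least $\frac12$. Hence a nonempty set of colorings of $G[X]$ has compatible colorings of total probability at least $\frac12$, and of total probability $1$ if its own probability exceeds $\frac12$. By the weighted form of Hall's theorem, the two random colorings can be coupled so that they are always compatible, a contradiction.

If $X=V(G)$, we argue as for treedepth in~\cite{CC}. Fix nonadjacent vertices $x,y$, and color the other $k-1$ vertices in turn. The current vertex takes a uniformly random color $c$ from its current list, and each uncolored vertex deletes the image of $c$ under a natural bijection between the current lists. Finally, $x$ and $y$ take their last remaining colors. Each step deletes a uniformly random color from each remaining list, so this coloring is balanced, again a contradiction.
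\end{claimproof}

Apply Lemma~\ref{lem:dec}. If a dense set $D$ contains $s^2$ disjoint non-edges, fix $s^2$ of them and call them \emph{couples}. Otherwise, fewer than $2s^2$ vertices cover all non-edges of $D$. In this case, the vertices of $D$ with fewer than $k/(10s^2)$ non-neighbors in $D$ form a \emph{cluster} $Q$. We have $|D\setminus Q|\le2s^2$, and $Q$ spans at most $k/5$ non-edges. Claim~\ref{cl:cut} and Lemma~\ref{lem:dec} give the following.
\begin{enumerate}
\item[(Q1)] We have $k-3s^2\le|Q|\le k$, at most $3s^2k$ edges leave $Q$, and each vertex of $Q$ has at most $k/s^2$ neighbors outside $Q$.
\item[(Q2)] If $U$ is a single vertex outside $Q$ or a couple, then at least $k/(11s^2)$ vertices of $Q$ have no neighbor in $U$.
\end{enumerate}
For couples, (Q2) holds because each member has at most $k/4$ neighbors outside its own dense set. When we speak of popular colors of $Q$ or apply Lemma~\ref{lem:clique}, we pad $Q$ to size $k$ by a fixed set of new isolated vertices with arbitrary lists of size $k$.

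Let $H$ be the graph obtained from $G$ by deleting all clusters, and let $h=s^{130}$. A vertex $v$ of $H$ is \emph{full} if $\deg_H(v)\ge k-1$, and it is a \emph{hub} if $\deg_H(v)\le k-h$.

\begin{claim}\label{cl:full}
If $v$ is full, then $N_H(v)$ contains at least $sk/2$ non-edges or at least $s^2/3$ couples.
\end{claim}

\begin{claimproof}
If $v$ is in no dense set, then $N_H(v)$ has at least $\binom{k-1}2-\binom k2+sk\ge sk/2$ non-edges. Otherwise, as $v$ is full, it lies in a dense set $D$ with couples. If $v$ has fewer than $s^2/2$ non-neighbors in $D$, then the second outcome holds. If not, then $v$ has at least $s^2/3$ neighbors in $H-D$. Between these and its neighbors in $D$ there are at least $\frac{s^2}3\cdot\frac{3k}4-8sk\ge sk/2$ non-edges.
\end{claimproof}

Next we protect the clusters. Given sets $A_Q\subseteq Q$, let $Y_Q$ be the set of neighbors of $A_Q$ outside $Q$. A vertex is \emph{marked} if it lies in some $Y_Q$.

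\begin{claim}\label{cl:abs}
The sets $A_Q$ can be chosen so that the following hold.
\begin{enumerate}
\item[(A1)] We have $|A_Q|\le2s^{16}$ and $|Y_Q|\le2s^{22}$, and no vertex of $A_Q$ is marked. Each vertex lies in at most $2s^{16}$ sets $Y_Q$.
\item[(A2)] Each cluster has at most $6s^{24}$ marked vertices. For $v\in V(H)$, at most $2s^{152}$ vertices of $N_H(v)$ are marked non-hubs.
\item[(A3)] If $U$ is empty, a single vertex outside $Q$, or a couple, then at least $s^{12}$ vertices of $A_Q$ have no neighbor in $U$. This remains true if we count only vertices whose lists contain a given popular color of $Q$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Call a vertex of a cluster \emph{eligible} if it has at most $s^6$ neighbors outside that cluster. By (Q1), all but at most $3k/s^4$ vertices of each cluster are eligible. Select each eligible vertex independently with probability $s^{16}/k$. We use three types of bad event.

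First, by (Q2), each instance of (A3) is satisfied by at least $k/s^3$ eligible vertices of $Q$. It is bad if fewer than $s^{13}/2$ of them are selected. Here we only need the sets $U$ that are empty or have a neighbor in $Q$.

Second, it is bad if a set $X$ of one of the following kinds has more than $2s^{16}\max(1,|X|/k)$ selected vertices:
\begin{itemize}
\item a cluster, or the neighborhood of a vertex, so that $|X|\le k$;
\item the set of outside neighbors of a cluster, so that $|X|\le3s^2k$;
\item for $v\in V(H)$, the set of cluster vertices adjacent to a non-hub in $N_H(v)$, so that $|X|\le hk$.
\end{itemize}

Third, it is bad if some $s$ disjoint edges leaving a given cluster have all their ends selected.

The first two types have negligible probability by the Chernoff bound. The third has probability at most $(3s^{34}/k)^s$. Each event involves at most $k^2$ vertices, and each vertex affects at most $k^3$ events, so by Lemma~\ref{lem:LLL} we can avoid them all.

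Let $A_Q$ consist of the selected vertices of $Q$ that have no selected neighbor outside $Q$. The edges leaving $Q$ with both ends selected are covered by fewer than $2s$ eligible vertices, so this discards at most $2s^7$ vertices. Now (A3) follows from the first type of event. Properties (A1) and (A2) follow from the second type, eligibility, and the definition of $A_Q$.
\end{claimproof}

Let $W_Q$ be the set that Lemma~\ref{lem:clique} gives for $Q$ and $A_Q$. Between any two vertices of $Y_Q$ that do not form a couple, we place a \emph{link}. This link forbids its ends to have the same color, and it also forbids them both to have colors in $W_Q$. A colored vertex \emph{excludes} a color at another vertex if the two colors would violate an edge or a link.

Let $\ell=s^{64}$. By (A1), a vertex $v$ lies on at most $4s^{38}$ links. Along one link, a color at either end excludes at most $s^{25}$ colors at the other. Hence links exclude at most $\ell$ colors at $v$. Moreover, if each other vertex has each color with probability at most $1/k$, then links exclude a given color at $v$ with probability at most $\ell/k$.

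We now choose a set $P$ of vertices of $H$ to be colored first. Let $\theta=10^{-4}$, and call a pair of vertices \emph{free} if it is neither adjacent nor linked.

\begin{claim}\label{cl:P}
There are disjoint sets $P_1,\dots,P_T\subseteq V(H)$ and a family of \emph{active} couples, disjoint from these sets, with the following properties. Let $P$ consist of the sets $P_t$, the active couples, and the marked non-hubs of $H$. Then each vertex of $H$ has at most $3\theta k$ neighbors in $P$. For each full vertex $v$, either $N_H(v)$ contains $T$ active couples, or each set $P_t\cap N_H(v)$ contains $k$ free pairs.
\end{claim}

\begin{claimproof}
Make each couple active with probability $\theta$. Give each vertex of $H$ at most one label from $\{1,\dots,T\}$, each label having probability $p=\theta/T$. All these choices are independent. Let $P_t$ consist of the vertices with label $t$ that are in no active couple. By (A2) and the Chernoff bound, the degree condition fails at a given vertex with negligible probability. So does the last condition at a vertex $v$ with $s^2/3$ couples in $N_H(v)$.

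By Claim~\ref{cl:full}, it remains to consider a full vertex $v$ with $M\ge sk/2$ non-edges in $N_H(v)$. Each hub in $N_H(v)$ is in at least $h-2$ of these non-edges. With (A2), this shows that at most $2M\ell/(h-2)+2s^{152}\ell$ of them are linked. So $N_H(v)$ has $M'\ge sk/4$ free pairs.

Fix $t$. The event that a free pair lies in $P_t$ is an intersection of independent events of the forms ``$x$ has label $t$'' and ``a given couple is inactive.'' The number $X$ of such pairs has mean $\mu\ge p^2M'/2\ge2k$. Janson's inequality~\cite[Theorem 2.14]{JLR} gives $\Pr[X\le\mu/2]\le\exp(-\mu^2/(8\Lambda))$, where $\Lambda$ is the sum of the joint probabilities over all ordered pairs of these intersections, equal or not, that share an event. Each intersection shares an event with at most $4k$ others, so $\Lambda\le M'(p^2+4kp^3)$. The bound is therefore $\exp(-\Omega(pM'/k))$, which is negligible. Lemma~\ref{lem:LLL} completes the proof.
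\end{claimproof}

\begin{claim}\label{cl:H}
The graph $H$ has a balanced random $L$-coloring that respects all links inside $H$.
\end{claim}

\begin{claimproof}
Fix linear orders on the lists. By Lemma~\ref{lem:rank}, it suffices to construct a random coloring that respects the links and satisfies $\Pr[\phi(v)\in L_j(v)]\ge j/k$ for all $v$ and $j$. We will often use two consequences of Claim~\ref{cl:P}. Colors on $P$ exclude at most $4\theta k$ colors at any vertex of $H$. If each vertex of $P$ has each color with probability at most $1/k$, then they exclude a given color with probability at most $4\theta$.

For $v\in V(H)\setminus P$, write $N=N_H(v)\cap P$ and $n=|N|$. For each $y\in N$, fix a natural bijection $L(y)\to L(v)$. The \emph{rank} of a color at $y$, relative to $v$, is the position of its image in $L(v)$. The color is \emph{good} if its rank is at most $0.99k$.

\smallskip
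\emph{Phase 1: creating repeated colors.} The \emph{units} are the vertices of $P_1,\dots,P_T$, in this order, followed by the active couples. We order vertices accordingly. A \emph{state} of a single vertex is a color in its list. The $k$ states of a couple $\{x,y\}$ are the pairs $(c,\tau(c))$, for a fixed natural bijection $\tau\colon L(x)\to L(y)$. Each unit independently, with probability $\frac13$, proposes a uniformly random state. The proposal is \emph{accepted} if none of its colors is excluded by the proposal of an earlier unit.

Let $v\notin P$ be full. A \emph{saving} for $v$ is a vertex of $N$ accepted with a good color that either lies outside $L(v)$ or was accepted at an earlier vertex of $N$. Claim~\ref{cl:P} gives us $T$ \emph{trials}, which are either $T$ active couples in $N$ or the sets $P_1,\dots,P_T$. We show that, given all proposals made before a trial, it produces a saving with probability at least $1/800$.

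Consider a couple. At most $k/2$ of its states consist of two distinct colors of $L(v)$, because all colors in these states are distinct. At most $0.03k$ states contain a color that is excluded or not good. Every other state gives a saving, so the probability is at least $1/10$.

Now consider a set $P_t$. For $x\in P_t\cap N$, let $C_x$ be the set of good colors at $x$ that are not excluded by proposals made before $P_t$. Then $|C_x|\ge0.98k$. If $|C_x\setminus L(v)|\ge k/10$ for some $x$, then $x$ is a saving with probability at least $(1-4\theta)/30$. Otherwise, $|C_x\cap C_y|\ge k/2$ for all $x,y$. Fix $k$ free pairs $\{x,y\}$ in $P_t\cap N$, and let $Z$ count those whose two vertices are accepted with the same color of $C_x\cap C_y$. Then
\[\E Z\ge k\cdot\frac k2\cdot\frac{1-8\theta}{9k^2}\ge\frac1{20},\qquad\E Z^2\le k\cdot\frac1k+k^2\cdot\frac1{k^2}=2.\]
Hence $\Pr[Z>0]\ge(\E Z)^2/\E Z^2\ge1/800$.

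It follows that $v$ has fewer than two savings with probability $e^{-\Omega(T)}$. This event depends on at most $k^3$ units, and each unit affects at most $k^3$ such events. Using Lemma~\ref{lem:LLL}, we condition on every full vertex outside $P$ having two savings. We then color the accepted units as they proposed.

\smallskip
\emph{Phase 2: completing the coloring of $P$.} Process the vertices $x\in P$ in a fixed order. Let $a_x(c)$ be the probability that $x$ received $c$ in Phase 1. By Lemma~\ref{lem:LLL}, $a_x(c)\le1/(2k)$. So the event $\mathcal U$ that $x$ is uncolored has probability at least $\frac12$, and $q(c)=(1/k-a_x(c))/\Pr[\mathcal U]$ is a distribution bounded by $2/k$.

Let $B$ be the set of colors currently excluded at $x$. By induction, each vertex has each color with probability at most $1/k$, so $|B|\le4\theta k$ and $\Pr[c\in B\mid\mathcal U]\le8\theta$. Apply Lemma~\ref{lem:vertex} conditionally on $\mathcal U$, and when $\mathcal U$ occurs, color $x$ according to $q_B$. In the end, the coloring of $P$ is balanced. Each choice in this phase gives each color probability at most $4/k$, conditionally on the past.

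\smallskip
\emph{The remaining lists.} Fix $v\in V(H)\setminus P$. Let $m=k-n+1$ if $v$ is full, and let $m=k-n-1$ otherwise. Then $v$ has at most $m-1$ neighbors in $H-P$. Let $\alpha_j$ be the number of colors of $L_j(v)$ that do not appear on $N$. We show that
\begin{equation}\label{eq:key}
\E\min(1,\alpha_j/m)\ge j/k\qquad(1\le j\le k).
\end{equation}

Suppose that $j\le0.99k$. Then $\alpha_j\le m$, so it suffices to show that each $c\in L(v)$ is absent from $N$ with probability at least $m/k$. The union bound proves this unless $v$ is full and $c$ lies in every list on $N$. In that case, for each of the $T$ active couples or $Tk$ free pairs from Claim~\ref{cl:P}, consider the event that both of its vertices are accepted with $c$ and no other vertex of $N$ proposes $c$. These events are disjoint. Before conditioning, each has probability at least $(1-11\theta)/(3k)$ or $(1-11\theta)/(9k^2)$, respectively, so their union has probability at least $T/(10k)$. By Lemma~\ref{lem:LLL} applied to the complement, it still has probability at least $1/k$ after conditioning. The expected number of occurrences of $c$ on $N$ is $n/k$, so $c$ appears on $N$ with probability at most $(n-1)/k$, as required.

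Suppose now that $j>0.99k$, and put $i=k-j$. Let $X$ count the vertices of $N$ whose color has rank greater than $j$, so that $\E X=ni/k$. At most $n-X$ colors of $L_j(v)$ appear on $N$. If $v$ is full, its savings improve this bound to $n-X-2$. In both cases,
\[m-\alpha_j\le i-1-X.\]
In particular, $\alpha_k\ge m$ always, so we may assume that $i\ge1$.

Before conditioning, the units meeting $N$ propose independently, and each proposes a color of rank greater than $j$ on $N$ with probability at most $2i/(3k)$. Each unit has at most two vertices. Together with Lemma~\ref{lem:LLL} and the bound $4/k$ in Phase 2, this gives
\[\E2^X\le(1+k^{-10})(1+2i/k)^n(1+4i/k)^n\le1.1^i.\]
Write $r^+=\max(r,0)$. Since $(X-i+1)^+\le(2^X-1)/(2^i-1)$, we get $\E(X-i+1)^+\le0.1$. Therefore
\[\E(m-\alpha_j)^+\le i-1-ni/k+0.1\le im/k,\]
which is equivalent to~\eqref{eq:key}.

\smallskip
\emph{Phase 3: random greedy coloring.} Give the vertices of $H-P$ independent uniform arrival times. On arrival, each vertex takes the first color of its list that is not excluded.

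A non-hub $v\notin P$ lies on no link. It receives a color of $L_j(v)$ whenever fewer than $\alpha_j$ of its neighbors in $H-P$ arrive before it. Given the coloring of $P$, this has probability at least $\min(1,\alpha_j/m)$. Thus $v$ always finds a color, and~\eqref{eq:key} gives the required inequality.

A hub $v\notin P$ always finds a color, because $h>\ell$. Put $m'=k-n-h+1$. For the analysis, give $v$ imaginary neighbors, with their own arrival times, until it has exactly $m'-1$ neighbors outside $P$. The number $r$ of these that arrive before $v$ is uniform on $\{0,\dots,m'-1\}$.

If $j\ge k/2$, then $\alpha_j\ge k/3$, and so $(\alpha_j-\ell)/m'\ge\alpha_j/m$. Since $v$ receives a color of $L_j(v)$ whenever $r<\alpha_j-\ell$, we are again done by~\eqref{eq:key}.

If $j<k/2$, let $\alpha\le m'$ count the colors of $L_j(v)$ that $P$ excludes neither by edges nor by links. Then $\E\alpha\ge j(k-n-\ell)/k\ge j(m'+2\ell^2)/k$. Fix the coloring of $P$ and a value $r<\alpha$. The vertex $v$ can miss $L_j(v)$ only if $r\ge\alpha-\ell$ and some vertex of $H-P$ linked to $v$ arrives earlier. There are at most $\ell$ such vertices. Given $r$, each arrives earlier with probability $r/(m'-1)$ if it is a neighbor of $v$, and $(r+1)/(m'+1)$ otherwise. Both values are at most $\alpha/m'$. Hence
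\[\Pr[\phi(v)\in L_j(v)]\ge\frac{\E\alpha}{m'}\Bigl(1-\frac{\ell^2}{m'}\Bigr)\ge\frac jk\Bigl(1+\frac{2\ell^2}{m'}\Bigr)\Bigl(1-\frac{\ell^2}{m'}\Bigr)\ge\frac jk.\]
The vertices of $P$ satisfy the required inequality with equality, so the claim follows.
\end{claimproof}

We now extend the coloring of Claim~\ref{cl:H} to the clusters, one at a time. Throughout, the coloring remains balanced and respects all edges and links among the colored vertices.

Let $Q$ be the next cluster, and let $F$ be the set of its cells that are excluded by the vertices colored so far. Let $b_u$ be the number of neighbors of $u$ outside $Q$, increased by $\ell$ if $u$ is marked. By (Q1) and (A2), we have $b_u\le k/s$ and $\sum_ub_u\le s^3k$. Since the current coloring is balanced, condition (a) of Lemma~\ref{lem:clique} holds.

The vertices of $A_Q$ are unmarked, so their colors can be excluded only by neighbors in $Y_Q$. Because of the links, the set of vertices of $Y_Q$ with a given color is empty, a single vertex, or a couple. The same is true of the set of vertices of $Y_Q$ with a color in $W_Q$. Thus (A3) gives conditions (b) and (c).

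Finally, let $\Gamma$ consist of the cells $(y,c)$ such that $y\in Q\cap Y_{Q'}$ and $c\in W_{Q'}$ for some cluster $Q'$. By (A1) and (A2), $|\Gamma|\le s^{70}$, and $\Gamma$ avoids the rows of $A_Q$. Color $Q$ according to the conditional distribution, given $F$, of the coloring from Lemma~\ref{lem:clique}. This coloring is balanced and avoids $F$. It is injective and uses at most one cell of $\Gamma$, so it also respects all edges and links inside $Q$.

After the last cluster, we have a balanced random $L$-coloring of $G$, a contradiction.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:large} determines the optimal proportion for large $\Delta$, and Theorem~\ref{thm:all} determines it within a factor of $5$ for all $\Delta\ge3$. We have not computed $k_0$, and the value given by our proof is very large. The cubic example of~\cite{CCDK} shows that $k_0\ge4$, and we do not know whether $k_0=4$ suffices. In the unweighted setting, we know of no counterexample to the proportion $\frac1\Delta$ for any $\Delta\ge3$.

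One may also ask whether Theorem~\ref{thm:large} extends to correspondence coloring. Our proof of Lemma~\ref{lem:clique} uses the fact that the list colorings of a clique are matchings in a bipartite graph, so such an extension would need a different treatment of cliques.

\begin{thebibliography}{99}

\bibitem{BE} \'E. Bamas and L. Esperet. Distributed coloring of graphs with an optimal number of colors. STACS 2019. arXiv:1809.08140.

\bibitem{BMS} P. Bradshaw, T. Masa\v r\'ik, and L. Stacho. Flexible list colorings in graphs with special degeneracy conditions. \emph{J. Graph Theory} 101, 2022. arXiv:2006.15837.

\bibitem{CC} S. Cambie and W. Cames van Batenburg. Fractional list packing for layered graphs. arXiv:2410.02695.

\bibitem{CCDK} S. Cambie, W. Cames van Batenburg, E. Davies, and R. J. Kang. List packing number of bounded degree graphs. \emph{Combin. Probab. Comput.} 33:807--828, 2024.

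\bibitem{CCZ} S. Cambie, W. Cames van Batenburg, and X. Zhu. List packing for graphs with small arboricity. arXiv:2611.24832.

\bibitem{DNP} Z. Dvo\v r\'ak, S. Norin, and L. Postle. List coloring with requests. \emph{J. Graph Theory} 92:191--206, 2019.

\bibitem{ERT} P. Erd\H os, A. L. Rubin, and H. Taylor. Choosability in graphs. \emph{Congr. Numer.} 26:125--157, 1980.

\bibitem{HSS} B. Haeupler, B. Saha, and A. Srinivasan. New constructive aspects of the Lov\'asz Local Lemma. \emph{J. ACM} 58, 2011. arXiv:1001.1231.

\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KMMP} H. Kaul, R. Mathew, J. A. Mudrock, and M. J. Pelsmajer. Flexible list colorings: Maximizing the number of requests satisfied. arXiv:2211.09048.

\bibitem{KSW} A. V. Kostochka, M. Stiebitz, and B. Wirth. The colour theorems of Brooks and Gallai extended. \emph{Discrete Math.} 162:299--303, 1996.

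\bibitem{LY} J. Lin and H. Yang. Packing sufficiently large graphs with one bounded maximum degree. arXiv:2612.05794.

\bibitem{MRbook} M. Molloy and B. Reed. \emph{Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem{MR} M. Molloy and B. Reed. Colouring graphs when the number of colours is almost the maximum degree. \emph{J. Combin. Theory Ser. B} 109:134--195, 2014.

\end{thebibliography}

\end{document}
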